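\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lfam}{\mathcal{L}}
\newcommand{\chum}{ch_{\text{\textup{um}}}}
\newcommand{\card}[1]{\lvert {#1} \rvert}

\begin{document}

\title{Leaving the choice to chance: \\
       a short proof for list unique-maximum coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coloring of a hypergraph by positive integers is unique-maximum if no
hyperedge contains its largest color twice. Cheilaris, Smorodinsky and
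Sulovsk\'y proved that a hereditarily $k$-colorable hypergraph has such a
coloring from lists $L_v$ whenever $\sum_v (1-1/k)^{\card{L_v}}<1$. Their
proof steers a greedy algorithm by means of a potential function.

We prove the same theorem in two short paragraphs, with no potential. Each
color in turn is offered to a random class of a proper coloring of the
vertices that are still uncolored, and a union bound shows that some run
colors every vertex. A deterministic algorithm and the logarithmic bounds for
discs and pseudo-discs follow as corollaries.
\end{abstract}

\section{Introduction and preliminaries}

We begin with the terminology. Hypergraphs are finite, empty hyperedges are
disregarded, and colors are positive integers.

\begin{definition}
A coloring of the vertices of a hypergraph $H=(V,\E)$ is called
\begin{itemize}
\item \emph{proper} if every monochromatic hyperedge has just one vertex;
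\item \emph{conflict-free} if in each hyperedge some color appears exactly
once;
\item \emph{unique-maximum} (a \emph{um-coloring}) if in each hyperedge the
largest color appears exactly once.
\end{itemize}
\end{definition}

Each of these properties implies the one before it. We write $\chi(H)$ for the
least number of colors in a proper coloring of $H$.

\paragraph{Conflict-free and unique-maximum coloring.}
Conflict-free colorings were introduced by Even, Lotker, Ron and Smorodinsky
\cite{ELRS} and in the thesis \cite{SmPHD}, as a model for assigning
frequencies to antennas; see the survey \cite{survey}. The standard way to
construct one is the framework of Smorodinsky \cite{smoro}, which in fact
yields a um-coloring. It colors the remaining vertices properly, gives the
next unused color to a largest class, removes that class, and repeats.

\paragraph{Geometric hypergraphs.}
A finite family $\R$ of planar regions defines a hypergraph $H(\R)$ on the
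vertex set $\R$, in which each point of the plane contributes the set of
regions covering it as a hyperedge. Dually, a finite point set $P$ defines a
hypergraph $H_{\D}(P)$ on $P$, in which each disc $d$ contributes the
hyperedge $d\cap P$.

\paragraph{List coloring.}
In the list model of \cite{Vizing,ERT}, every vertex comes with its own set of
permitted colors.

\begin{definition}
Let $\Lfam=\{L_v\}_{v\in V}$ be a family of finite sets of colors. A coloring
is \emph{from $\Lfam$} if every vertex $v$ has a color in $L_v$. The
\emph{um-choice number} $\chum(H)$ is the least $t$ such that $H$ has a
um-coloring from every family of lists of size at least $t$.
\end{definition}

Cheilaris, Smorodinsky and Sulovsk\'y \cite{CSS} extended the framework of
\cite{smoro} to lists. Their main theorem \cite[Theorem~2.5]{CSS} is restated
below as Theorem~\ref{thm:main}. To prove it, they go through the colors in
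increasing order and weight each uncolored vertex by an exponential function
of the number of colors left in its list. They give the current color to a
heaviest class of an auxiliary coloring, and show that the total weight never
grows. The survey \cite{survey} presents the same method, and we know of no
other proof of the general theorem. For the special case of intervals,
McDonald \cite{McDonald} proved an on-line strengthening under the same
condition on the lists.

\paragraph{Our results.}
In Section~\ref{sec:random} we give a simpler proof of the theorem, with
exactly the same hypothesis and conclusion. It has no weights, no rule for
finding a good class and no invariant, and it never modifies the lists. The
condition on the lists appears by itself, as a sum of failure probabilities.
Moreover, the auxiliary coloring is applied to all uncolored vertices,
whatever their lists contain, and this makes the unique-maximum property
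immediate. In Section~\ref{sec:geom} we deduce the main geometric bounds of
\cite{CSS}.

The ingredients have earlier sources. The removal of color classes, and the
reason why it gives unique maxima, come from \cite{ELRS,smoro}. The pass
through the listed colors in increasing order comes from \cite{CSS}. Choosing
a random auxiliary class for each color is the idea behind the on-line
algorithm of Bar-Noy, Cheilaris, Olonetsky and Smorodinsky \cite{BCOS}, which
does not involve lists. The union bound is that of Erd\H{o}s, Rubin and Taylor
\cite{ERT}. It is used in \cite[Section~6]{CSS} with one fixed partition of
the vertices, and in that form it gives no control over maxima. Finally, the
potential of \cite{CSS} is a conditional expectation in our random process
(Remark~\ref{rem:potential}), just as the weight function in Spencer's tenure
game \cite{Spencer} derandomizes a random strategy. What we contribute is the
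observation that the random process, with a new partition for each color,
proves the whole theorem directly.

\section{A random method for list um-coloring}\label{sec:random}

As an illustration, take the hypergraph $H_n$ whose hyperedges are the
intervals of $\{1,\dots,n\}$. For each color, from smallest to largest, number
the uncolored vertices from left to right, and toss a coin to offer the color
either to the odd ones or to the even ones. A vertex accepts any offer that is
in its list, so $v$ is left uncolored with probability $2^{-\card{L_v}}$.
Between two vertices that accept the same color lies a vertex that has to wait
for a larger one. Thus, if no vertex is left out, we have a um-coloring.

In general, the odd and even vertices are replaced by the classes of a proper
coloring.

\begin{definition}
For $W\subseteq V$, the \emph{induced sub-hypergraph} $H[W]$ has vertex set
$W$ and hyperedges $S\cap W$, for $S\in\E$. We call $H$ \emph{hereditarily
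$k$-colorable} if $\chi(H[W])\le k$ for all $W\subseteq V$.
\end{definition}

Given such a hypergraph, fix a proper coloring of each $H[W]$, and regard it
as having exactly $k$ classes, some of which may be empty.
Algorithm~\ref{algo:random} has one round for each color. We refer to the
round of color $c$ as round $c$.

\begin{algorithm}[htb]
\caption{RandomUMColor($H$, $\Lfam$)}
\label{algo:random}
\begin{algorithmic}
  \FOR{each color $c\in\bigcup_{v\in V}L_v$, in increasing order}
    \STATE $W_c \gets$ the set of vertices not yet colored
    \STATE choose one of the $k$ classes of $H[W_c]$ uniformly at random
    \STATE give color $c$ to every vertex of that class whose list contains $c$
  \ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\cite{CSS}]\label{thm:main}
Suppose that $k\ge2$ and that $H=(V,\E)$ is hereditarily $k$-colorable. Put
$\lambda=k/(k-1)$. If the lists $\Lfam=\{L_v\}_{v\in V}$ satisfy
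\[
  \sum_{v\in V}\lambda^{-\card{L_v}}<1,
\]
then $H$ has a um-coloring from $\Lfam$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{algo:random}. A vertex $v$ can be colored only in the
rounds $c\in L_v$. If it enters such a round uncolored, then it is colored
exactly when its class is chosen, and this has probability $1/k$ whatever
happened in earlier rounds. So $v$ is never colored with probability
$(1-1/k)^{\card{L_v}}=\lambda^{-\card{L_v}}$. These probabilities sum to less
than $1$, hence some run colors every vertex from its list.

Fix such a run, and let $c$ be the largest color in a hyperedge $S$. Since
colors are given in increasing order, $S\cap W_c$ consists precisely of the
vertices of $S$ with color $c$. They all lie in the class chosen in round $c$,
so the hyperedge $S\cap W_c$ is monochromatic in a proper coloring of
$H[W_c]$. Therefore $\card{S\cap W_c}=1$.
\end{proof}

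Infinite lists, read as contributing $0$ to the sum, are covered as well:
passing to sufficiently large finite sublists preserves the strict inequality.

The algorithmic form of the theorem \cite[Corollary~2.6]{CSS} follows by the
standard method of conditional expectations (see \cite{ES,Spencer}).

\begin{corollary}\label{cor:algo}
In the setting of Theorem~\ref{thm:main}, suppose that a proper $k$-coloring
of any $H[W]$ can be computed in deterministic polynomial time. Then so can a
um-coloring of $H$ from $\Lfam$.
\end{corollary}

\begin{proof}
Let $X$ be the number of vertices that Algorithm~\ref{algo:random} never
colors. Suppose that, after some rounds, $W$ is the set of uncolored vertices
and $r(v)$ colors of $L_v$ are still to come. The first paragraph of the proof
above, applied to the remaining rounds, shows that the conditional expectation
of $X$ is
\begin{equation}\label{eq:cond}
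  \sum_{v\in W}\lambda^{-r(v)},
\end{equation}
which can be computed in polynomial time. It is initially less than $1$, and
its value before a round is the average of its $k$ possible values after that
round. Choosing in each round a class that gives the smallest value, we end
with $X<1$, that is, with every vertex colored. The second paragraph of the
proof applies to any such run.
\end{proof}

\begin{remark}\label{rem:potential}
The sum \eqref{eq:cond} is the potential of \cite{CSS}. Thus the potential
serves only to remove the randomness, and the theorem itself does not need it.
Algorithm~\ref{algo:random} does not even need the sizes of the lists: in
round $c$ it only asks which lists contain $c$.
\end{remark}

\section{Geometric hypergraphs}\label{sec:geom}

If each of $n$ lists has more than $\log_\lambda n$ colors, then every term of
the sum in Theorem~\ref{thm:main} is less than $1/n$. This gives the following
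bound.

\begin{theorem}[\cite{CSS}]\label{thm:uniform}
For $k\ge2$, every hereditarily $k$-colorable hypergraph $H$ on $n$ vertices
satisfies $\chum(H)\le\lfloor\log_{k/(k-1)}n\rfloor+1$.
\end{theorem}

To apply it, we use the same facts about proper colorings as \cite{CSS}. For a
family of simple Jordan regions, the \emph{union complexity} counts the points
on the boundary of their union at which the boundaries of two regions meet.

\begin{fact}\label{fact:proper}
(i) \textup{\cite{smoro}} For every constant $A$ there is an integer $k$ with
the following property. If $\R$ is a finite family of simple Jordan regions in
which, for every $m$, any $m$ regions have union complexity at most $Am$, then
$\chi(H(\R))\le k$.

(ii) \textup{\cite{ELRS,smoro}} We have $\chi(H(\R))\le4$ for every finite
family $\R$ of discs, and $\chi(H_{\D}(P))\le4$ for every finite planar point
set $P$.
\end{fact}

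\begin{corollary}[\cite{CSS}]\label{cor:geom}
(i) For fixed $A$, a family $\R$ of $n$ regions as in
Fact~\ref{fact:proper}(i) satisfies $\chum(H(\R))=O(\log n)$.

(ii) If $H$ is defined by $n$ discs, or by $n$ points with respect to discs,
then $\chum(H)\le\log_{4/3}n+1$.

(iii) $\chum(H_n)\le\log_2 n+1$.
\end{corollary}

\begin{proof}
We have $H(\R)[\R']=H(\R')$ for $\R'\subseteq\R$, and
$H_{\D}(P)[P']=H_{\D}(P')$ for $P'\subseteq P$. So the bounds of
Fact~\ref{fact:proper} hold hereditarily. Alternating two colors along a
subset of $\{1,\dots,n\}$ shows that $H_n$ is hereditarily $2$-colorable. Now
apply Theorem~\ref{thm:uniform}.
\end{proof}

Part (i) includes pseudo-discs, that is, Jordan regions whose boundaries meet
pairwise at most twice, because any $m$ of them have union complexity $O(m)$
\cite{KLPS}.

\section{Open problems}

For $n$ collinear points, $H_{\D}(P)$ is the hypergraph $H_n$, which needs
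$\lfloor\log_2 n\rfloor+1$ colors even without lists \cite{ELRS,survey}. Hence
Corollary~\ref{cor:geom}(ii) has the right order of magnitude, but we do not
know the answer to the following question.
\begin{itemize}
\item Can the base $4/3$ in the bound for points with respect to discs be
increased?
\end{itemize}

\end{document}
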